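\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hX}{\widehat X}
\newcommand{\hw}{\widehat w}
\newcommand{\ldim}{\underline{\dim}_{\rm loc}}
\newcommand{\udim}{\overline{\dim}_{\rm loc}}

\begin{document}
\title[Cascades acting on measures]{Multiplicative cascades acting on measures:\\ a short proof of the Barral--Jin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Barral and Jin on a Mandelbrot cascade acting on a measure on a symbolic space: the non-degeneracy criterion, the dimension bounds for the limit measure, and degeneracy at criticality for ergodic measures with a Gibbs property. No additional moment is assumed. In the critical case, earlier proofs show that the mass along a size-biased branch is unbounded. We show that it is enough for this mass not to tend to zero, which also removes the extra hypothesis that was needed for percolation weights. The dimension bounds follow from two first moment estimates.
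\end{abstract}

\maketitle

\section{Introduction}

Mandelbrot's multiplicative cascades \cite{Man} are the basic example in Kahane's theory of positive martingales acting on measures \cite{K87b}. Independent copies of a nonnegative random variable $X$ of mean $1$ are placed at the vertices of a regular tree. A probability measure $\nu$ on the boundary is multiplied by the product $Q_n(x)$ of the first $n$ weights on the branch $x$, and the resulting measures converge to a random measure $Q\cdot\nu$. One calls $\nu$ \emph{$Q$-regular} if the limit has expected mass $1$, and \emph{$Q$-singular} if it vanishes almost surely.

For the uniform measure, Kahane and Peyri\`ere \cite{KP} proved that regularity holds exactly when $h_X=\E(X\log X)$ is less than the dimension of $\nu$. The dimension then drops by $h_X$ \cite{KP,K87a}. Fan \cite{Fan} extended this to Markov measures. Barral and Jin \cite{BJ}, building on the size-biasing method of \cite{WW96,Lyo,BK}, treated arbitrary measures outside the critical case, where the lower local dimension equals $h_X$. They also settled the critical case for ergodic measures with a Gibbs property.

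Two steps of their proof are substantial. The lower bound for the dimension rests on Kahane's percolation method and the composition principle for cascades \cite{K87a,WW95}. The critical case rests on an oscillation theorem for Birkhoff sums, of which Jin \cite{Jin} later gave a more general version with a shorter proof.

In this paper we dispense with both steps. For the dimension, we bound the mass of a typical cylinder from below by a term, and from above by the tail, of the series that governs non-degeneracy (Theorem~\ref{abstract}). For the critical case, we show that the cascade can survive only if the terms of this series tend to zero with positive probability (Proposition~\ref{zero}). The reason is that a heavy cylinder makes the total mass jump, and a convergent martingale cannot keep jumping. These two facts give the main theorem (Theorem~\ref{main}). Beyond basic measure theory, its proof uses only martingale convergence, the strong law of large numbers and the Shannon--McMillan--Breiman theorem. We also treat the variant with vector weights, whose statement in \cite{BJ} needs a correction (Theorem~\ref{vector}).

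\section{Results}

\subsection{Abstract cascades}

Let $\Lambda=\{0,\dots,b-1\}$, $b\ge2$, and let $\Sigma$ be the space of sequences $x=x_1x_2\cdots$ over $\Lambda$, with shift $\sigma$. We write $|u|$ for the length of a finite word $u$, $[u]$ for its cylinder, and $u|_k$, $x|_k$ for prefixes of length $k$. Fix a Borel probability measure $\nu$ on $\Sigma$.

Let $(X_u)$ be nonnegative random variables indexed by the nonempty words. Put
\[
\mathcal F_n=\sigma\{X_u:1\le|u|\le n\},\qquad Y_u=\prod_{k=1}^{|u|}X_{u|_k},\qquad w_u=Y_u\,\nu([u]).
\]
We always assume that $\E(Y_{uj}\mid\mathcal F_n)=Y_u$ for $|u|=n\ge0$ and $j\in\Lambda$. The measure $\mu_n({\rm d}x)=Y_{x|_n}\nu({\rm d}x)$ has total mass $Z_n=\sum_{|u|=n}w_u$. Each $(\mu_n([u]))_n$ is a nonnegative martingale, so almost surely $\mu_n$ converges on all cylinders to a measure $\mu=Q\cdot\nu$, of total mass $Z=\lim Z_n<\infty$. Regularity means $\E Z=1$, and singularity means $\E Z=0$.

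The \emph{size-biased branch} is a random sequence $(x,\hX_1,\hX_2,\dots)$, with $x\in\Sigma$, whose law $\hP$ is defined by
\begin{equation}\label{bias}
\hE\,F(x|_n,\hX_1,\dots,\hX_n)=\E\sum_{|u|=n}w_u\,F(u,X_{u|_1},\dots,X_{u|_n})
\end{equation}
for all $n$ and all measurable $F\ge0$. These marginals are consistent because $\E(\sum_jw_{uj}\mid\mathcal F_{|u|})=w_u$. Under $\hP$ the point $x$ has law $\nu$. We set
\[
\hw_n=\hX_1\cdots\hX_n\,\nu([x|_n]),\qquad \hw_0=1.
\]
The following condition from \cite{BJ} holds when the weights are independent with mean $1$.
\begin{itemize}
\item[{\bf (M)}] If the longest common prefix of a word $v$ and a point $x\in\Sigma$ has length $k<|v|$, then $\E(X_{v|_{k+1}}\cdots X_v\mid X_{x|_1},X_{x|_2},\dots)=1$.
\end{itemize}

\begin{theorem}\label{abstract}\
\begin{itemize}
\item[(i)] $\E Z\le\hP(\sup_n\hw_n<\infty)$.
\item[(ii)] Under {\bf (M)}, $\E Z\ge\hP(\sum_n\hw_n<\infty)$.
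\item[(iii)] Assume {\bf (M)} and $\E Z=1$, and let $\QQ({\rm d}\omega,{\rm d}x)=\PP({\rm d}\omega)\mu_\omega({\rm d}x)$. Under $\QQ$ the sequence $(x,X_{x|_1},X_{x|_2},\dots)$ has law $\hP$, and $\QQ$-almost surely, for all large $n$,
\begin{equation}\label{sandwich}
n^{-2}\,w_{x|_n}\le\mu([x|_n])\le n^2\sum_{k\ge n}w_{x|_k}.
\end{equation}
\end{itemize}
\end{theorem}

The proof is brief, so we give it here.

\begin{proof}
(i) Let $A_{N,a}$ be the event that $w_u\le a$ whenever $|u|\ge N$. By Fatou's lemma and \eqref{bias},
\begin{equation}\label{barrier}
\begin{aligned}
\E(Z\mathbf 1_{A_{N,a}})&\le\liminf_{n\to\infty}\E\sum_{|u|=n}w_u\mathbf 1\{w_{u|_k}\le a\text{ for }N\le k\le n\}\\
&=\hP(\hw_k\le a\text{ for all }k\ge N).
\end{aligned}
\end{equation}
Take $N=0$ and let $a\to\infty$. Since $\sup_uw_u\le\sup_nZ_n<\infty$ almost surely, the left side tends to $\E Z$.

(ii) For $|u|=m\ge n\ge0$ we have
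\begin{equation}\label{spine}
\E\big(\mu_m([u|_n])\mid X_{u|_1},\dots,X_{u|_m}\big)\le\sum_{k=n}^mw_{u|_k}.
\end{equation}
To see this, group the words $v\in\Lambda^m$ that extend $u|_n$ by the length $k$ of their longest common prefix with $u$. By {\bf (M)}, the conditional mean of $w_v$ is $Y_{u|_k}\nu([v])$, and the cylinders of the $k$th group are disjoint subsets of $[u|_k]$.

For $t>0$, the conditional Jensen inequality and \eqref{spine} with $n=0$ give
\[
\E(Z_me^{-tZ_m})=\sum_{|u|=m}\E(w_ue^{-tZ_m})
\ge\sum_{|u|=m}\E\big(w_ue^{-t\sum_{k\le m}w_{u|_k}}\big)
=\hE\,e^{-t\sum_{k\le m}\hw_k}.
\]
The function $ze^{-tz}$ is bounded on $[0,\infty)$, so letting $m\to\infty$ yields
\[
\E Z\ge\E(Ze^{-tZ})\ge\hE\,e^{-t\sum_{k\ge0}\hw_k}.
\]
Now let $t\downarrow0$.

(iii) For $|u|=m$, Fatou's lemma gives $\E(\mu([u])\mid\mathcal F_m)\le w_u$. Summed over $u$, both sides have mean $1$, so equality holds. Hence, for nonnegative $\mathcal F_m$-measurable variables $H_u$,
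\begin{equation}\label{pey}
\E_\QQ H_{x|_m}=\E\sum_{|u|=m}w_uH_u .
\end{equation}
Comparison with \eqref{bias} proves the first assertion. Next, for $m\ge n$,
\[
\E_\QQ\frac{w_{x|_n}}{\mu([x|_n])}=\E\sum_{|u|=n}w_u\mathbf 1_{\{\mu([u])>0\}}\le1,
\qquad
\E_\QQ\frac{\mu_m([x|_n])}{\sum_{k=n}^mw_{x|_k}}\le\E Z_m=1.
\]
The first estimate uses the definition of $\QQ$, and the second uses \eqref{pey} and \eqref{spine}. Letting $m\to\infty$ and applying Fatou's lemma, we see that both
\[
\frac{w_{x|_n}}{\mu([x|_n])}\qquad\text{and}\qquad\frac{\mu([x|_n])}{\sum_{k\ge n}w_{x|_k}}
\]
have $\QQ$-mean at most $1$. Each therefore exceeds $n^2$ with probability at most $n^{-2}$, and the Borel--Cantelli lemma gives \eqref{sandwich}.
\end{proof}

\begin{remark}
Parts (i) and (ii) contain \cite[Theorem 2.1]{BJ}. The measure $\QQ$ is due to Peyri\`ere \cite{KP}, and size-biasing without prior knowledge of non-degeneracy to Waymire and Williams \cite{WW96}. Inequality \eqref{spine} is the usual decomposition along a branch \cite{WW96,Lyo,BK,BJ}. Those papers combine it with the Lebesgue decomposition of the size-biased law of the whole tree. We use Jensen's inequality instead, another familiar device for branching random walks. The left half of \eqref{sandwich} is a standard likelihood ratio bound. The point of (iii) is that \eqref{spine}, applied inside a cylinder, supplies the right half.
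\end{remark}

\subsection{Mandelbrot cascades}

We now assume:
\begin{itemize}
\item[{\bf (M1)}] The $X_u$ are independent copies of a random variable $X\ge0$ with $\E X=1$.
\end{itemize}
Let $h_X=\E(X\log X)\in[0,\infty]$. For a nonzero finite measure $\rho$ on $\Sigma$, let $\ldim(\rho,x)$ and $\udim(\rho,x)$ be the lower and upper limits of $-n^{-1}\log\rho([x|_n])$. For the metric $d(x,y)=e^{-\min\{n:\,x_n\ne y_n\}}$, the lower Hausdorff and upper packing dimensions of $\rho$ are
\[
\underline{\dim}_H(\rho)={\rm ess\,inf}_\rho\,\ldim(\rho,\cdot),\qquad
\overline{\dim}_P(\rho)={\rm ess\,sup}_\rho\,\udim(\rho,\cdot).
\]
If $\nu$ is $\sigma$-invariant and ergodic, with entropy $h_\nu\le\log b$, the Shannon--McMillan--Breiman theorem states that
\begin{equation}\label{smb}
-n^{-1}\log\nu([x|_n])\longrightarrow h_\nu\quad\text{for $\nu$-a.e. }x.
\end{equation}
The Gibbs property of \cite{BJ} is the following. It requires no integrability of $f$ and no uniformity in $x$.
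\begin{itemize}
\item[{\bf (G)}] There is a measurable $f:\Sigma\to\mathbb R$ such that, for $\nu$-a.e. $x$,
\[
\sup_{n\ge1}\Big|\log\nu([x|_n])-\sum_{k=0}^{n-1}f(\sigma^kx)\Big|<\infty .
\]
\end{itemize}

\begin{theorem}\label{main}
Assume {\bf (M1)}, and let $\nu$ be a Borel probability measure on $\Sigma$.
\begin{itemize}
\item[(a)] $\E Z\ge\nu\{x:\ldim(\nu,x)>h_X\}$. In particular, $\nu$ is $Q$-regular if this set has full measure.
\item[(b)] $\E Z\le1-\nu\{x:\ldim(\nu,x)<h_X\}$. In particular, $\nu$ is $Q$-singular if this set has full measure.
\item[(c)] If $\ldim(\nu,x)>h_X$ for $\nu$-a.e. $x$, then almost surely on $\{Q\cdot\nu\ne0\}$,
\[
\underline{\dim}_H(\nu)-h_X\le\underline{\dim}_H(Q\cdot\nu)\le\overline{\dim}_P(Q\cdot\nu)\le\overline{\dim}_P(\nu)-h_X .
\]
\item[(d)] Suppose that $\PP(X\ne1)>0$ and that $\nu$ is ergodic and satisfies {\bf (G)}. Then $\nu$ is $Q$-regular if $h_X<h_\nu$, and $Q$-singular if $h_X\ge h_\nu$.
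\end{itemize}
\end{theorem}

This contains Theorems 2.3, 2.6 and 2.8 and Corollaries 2.4 and 2.9 of \cite{BJ}. Part (d) is stronger than the statement there. For critical percolation weights, that is $X\in\{0,e^{h_\nu}\}$, and non-uniform $\nu$, Barral and Jin also assume
\begin{equation}\label{Gtilde}
\limsup_{n\to\infty}\,e^{nh_\nu}\nu([x|_n])=\infty\quad\text{for $\nu$-a.e. }x.
\end{equation}
We do not need this, thanks to the following sharpening of Theorem~\ref{abstract}(i).

\begin{proposition}\label{zero}
Assume {\bf (M1)} and $\PP(X\ne1)>0$. For every Borel probability measure $\nu$ on $\Sigma$,
\[
\E Z\le\hP(\hw_n\to0).
\]
\end{proposition}

\begin{remark}
In \cite{BJ} the critical case is reduced to $\sup_n\hw_n=\infty$. This is derived from Dekking's recurrence theorem \cite{Dek} through the natural extension of $\nu$, an induced skew product, its ergodic decomposition, the filling scheme and characteristic functions. Jin \cite{Jin} proves his oscillation theorem from Kesten's theorem \cite{Kes}, using the filling scheme, characteristic functions and an induced transformation. Both arguments pass from recurrence to unboundedness, and both must exclude percolation weights, for which $\hw_n$ may be bounded. Proposition~\ref{zero} makes this passage unnecessary. A weak form of recurrence suffices, and we prove it in Lemma~\ref{kesten}.
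\end{remark}

\begin{remark}
Hypothesis {\bf (G)} cannot simply be dropped. Jin \cite{Jin} states, without giving the construction, that regular critical ergodic measures exist for certain weights other than percolation. Here is an example for percolation.

For $\theta\in\{\sqrt2,\sqrt3\}$, let $\rho_\theta$ be the law of the sequence $(\mathbf 1_{[0,1/2)}(s+k\theta))_{k\ge1}$, where $s$ is uniform on $\mathbb R/\mathbb Z$. Prescribing $n$ letters confines $s$ to an intersection of half-open half-circles. This is an arc whose interior avoids $-\theta,\dots,-n\theta$. As $\theta$ has bounded partial quotients, the gaps between these points are $O(1/n)$, so $\max_{|u|=n}\rho_\theta([u])=O(1/n)$. There are at most $2n$ such arcs, so $\rho_\theta$ has entropy $0$.

On the alphabet $\{0,1\}^3$, let $\nu$ be the product of the fair Bernoulli measure, $\rho_{\sqrt2}$ and $\rho_{\sqrt3}$. It has entropy $\log2$. It is ergodic, being a factor of the product of a Bernoulli shift and an ergodic rotation of the torus. Let $X$ be uniform on $\{0,2\}$. Then $h_X=h_\nu$, but $\hw_n=2^n\nu([x|_n])=O(n^{-2})$, so $\nu$ is $Q$-regular by Theorem~\ref{abstract}(ii). The same bound gives $\iint d(x,y)^{-h_\nu}\,\nu({\rm d}x)\nu({\rm d}y)<\infty$. Thus Questions Q1 and Q2 of \cite{BJ} both have a negative answer.
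\end{remark}

\subsection{Cascades with vector weights}

Barral and Jin also study the critical case when siblings may be dependent:
\begin{itemize}
\item[{\bf (M2)}] The vectors $(X_{uj})_{j\in\Lambda}$ are independent copies of a vector $V=(V_j)_{j\in\Lambda}$ with $V_j\ge0$ and $\E V_j=1$.
\end{itemize}
Let $J=\{j\in\Lambda:\nu([j])>0\}$ and $h_{V,\nu}=\sum_{j\in J}\nu([j])\,\E(V_j\log V_j)$.

\begin{theorem}\label{vector}
Assume {\bf (M2)}. Let $\nu$ be ergodic and satisfy {\bf (G)}, with $h_{V,\nu}=h_\nu$. Then $\nu$ is $Q$-singular in each of the following cases:
\begin{itemize}
\item[(1)] for some $j\in J$, $V_j$ is not almost surely constant on $\{V_j>0\}$;
\item[(2)] for every $j\in J$, $V_j$ equals a constant $c_j$ on $\{V_j>0\}$, and for $\nu$-a.e. $x$ one has $\sup_nc_{x_1}\cdots c_{x_n}\nu([x|_n])=\infty$;
\item[(3)] $\nu$ is uniform and $\PP(\sum_jV_j\ne b)>0$.
\end{itemize}
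\end{theorem}

\begin{remark}
When all the $V_j$ take values in $\{0,e^{h_\nu}\}$, the hypotheses of \cite[Theorem 2.16]{BJ} amount to \eqref{Gtilde}, which is (2), for non-uniform $\nu$, and to (3) for uniform $\nu$. For all other non-constant $V$, that theorem asserts singularity without further conditions. This is correct in case (1), but can fail when the $V_j$ have different constant positive values.

Indeed, let $\nu$ be the Bernoulli measure with probabilities $(1/3,2/3)$. Let $V=(3,0)$ with probability $1/3$, and $V=(0,3/2)$ otherwise. Then {\bf (G)} holds and $h_{V,\nu}=h_\nu$, yet $Z_n=1$ for all $n$. So some condition such as the one in (2) is needed for these vectors too. The results under {\bf (M1)} are not affected.
\end{remark}

\noindent{\bf Plan of the proofs.} Section~\ref{secabc} proves parts (a)--(c) of Theorem~\ref{main}. Section~\ref{secd} proves Proposition~\ref{zero} and part (d). Section~\ref{secv}, which is not needed for the main theorem, deals with vector weights.

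\section{Proof of Theorem~\ref{main}(a), (b) and (c)}\label{secabc}

Under {\bf (M1)}, formula \eqref{bias} says that the $\hX_k$ are independent of each other and of $x$, with common law $s\,\PP(X\in{\rm d}s)$. So $\log\hX_k$ is finite, has an integrable negative part, and has mean $h_X$. By the strong law of large numbers,
\begin{equation}\label{lln}
n^{-1}\log(\hX_1\cdots\hX_n)\longrightarrow h_X\qquad\hP\text{-almost surely},
\end{equation}
also when $h_X=\infty$. Hence, almost surely, $\hw_n$ decays exponentially if $\ldim(\nu,x)>h_X$, and is unbounded if $\ldim(\nu,x)<h_X$. Since $x$ has law $\nu$, Theorem~\ref{abstract}(ii) gives (a) and Theorem~\ref{abstract}(i) gives (b).

Under the hypothesis of (c) we have $h_X<\infty$ and $\E Z=1$, so Theorem~\ref{abstract}(iii) applies. By \eqref{lln}, $\QQ$-almost surely,
\[
-n^{-1}\log w_{x|_n}=-n^{-1}\log\nu([x|_n])-h_X+o(1).
\]
The left half of \eqref{sandwich} then gives
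\[
\udim(\mu,x)\le\udim(\nu,x)-h_X .
\]
If $0<\gamma<\ldim(\nu,x)-h_X$, then $w_{x|_k}\le e^{-\gamma k}$ for large $k$, so $\sum_{k\ge n}w_{x|_k}=O(e^{-\gamma n})$. The right half of \eqref{sandwich} therefore gives
\[
\ldim(\mu,x)\ge\ldim(\nu,x)-h_X .
\]
Under $\QQ$ the point $x$ has law $\nu$, so $\ldim(\nu,x)\ge\underline{\dim}_H(\nu)$ and $\udim(\nu,x)\le\overline{\dim}_P(\nu)$ hold $\QQ$-almost surely. Finally, a $\QQ$-almost sure statement holds with $\PP$-probability $1$ at $\mu$-almost every point. This proves (c).\qed

\section{Proofs of Proposition~\ref{zero} and Theorem~\ref{main}(d)}\label{secd}

We first show that the largest $w_u$ of generation $n$ tends to $0$. The analogous fact for branching random walks is known; see \cite{Big}. Our argument is modelled on the classical martingale proof of extinction for critical Galton--Watson processes.

\begin{proof}[Proof of Proposition~\ref{zero}]
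Since $X$ is not constant, its law charges two sets at positive distance from each other. So there is $\delta>0$ such that
\[
\PP(|X-t|\ge\delta)\ge\delta\quad\text{for all }t\in\mathbb R.
\]
Let $m_n=\max_{|u|=n}w_u$. Given $\mathcal F_n$,
\[
Z_{n+1}=\sum_{|u|=n}\sum_{j\in\Lambda}Y_u\,\nu([uj])\,X_{uj}
\]
is a linear combination of independent copies of $X$, and one of its coefficients is at least $m_n/b$. Conditioning also on all the other copies, we obtain
\[
\PP\big(|Z_{n+1}-Z_n|\ge\delta m_n/b\ \big|\ \mathcal F_n\big)\ge\delta .
\]
Fix $a>0$. The event $A_{N,a}$ of \eqref{barrier} fails exactly when $m_n>a$ for some $n\ge N$. Splitting according to the first such $n$ gives
\[
\delta\,\PP(A_{N,a}^c)\le\PP\Big(\sup_{n\ge N}|Z_{n+1}-Z_n|\ge\delta a/b\Big).
\]
The right side tends to $0$ as $N\to\infty$, because $Z_n$ converges almost surely. Thus the events $A_{N,a}$ increase to an event of probability $1$, and \eqref{barrier} yields $\E Z\le\hP(\limsup_n\hw_n\le a)$. Let $a\downarrow0$.
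\end{proof}

The next lemma is a weak form of Kesten's theorem \cite{Kes}; see also \cite{Dek}. We include a proof, which uses the familiar device of maxima of partial sums.

\begin{lemma}\label{kesten}
Let $(\xi_k)_{k\ge1}$ be a stationary sequence of real random variables, and put $S_n=\xi_1+\dots+\xi_n$, $S_0=0$. If $S_n/n\to0$ almost surely, then the event $B=\{S_n\to-\infty\}$ has probability $0$.
\end{lemma}

\begin{proof}
On $B$, put $M_n=\max_{k\ge n}S_k$ and $D_n=M_n-M_{n+1}\ge0$. Off $B$, put $D_n=0$. Then $D_n$ is a fixed measurable function of $(\xi_{n+1},\xi_{n+2},\dots)$, so the $D_n$ all have the same law. On $B$,
\[
D_0+\dots+D_{n-1}=M_0-M_n\le M_0-S_n=o(n).
\]
By bounded convergence,
\[
\E\min(D_0,1)=\E\Big(\frac1n\sum_{k=0}^{n-1}\min(D_k,1)\Big)\longrightarrow0 .
\]
Hence all the $D_n$ vanish almost surely. But on $B$ we have $M_n\to-\infty$, so $\sum_nD_n=\infty$. Thus $B$ is a null event.
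\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
If $h_X\ne h_\nu$, the result follows from \eqref{smb}, (a) and (b). Suppose that $h_X=h_\nu$. Under $\hP$, the point $x$ has a shift-invariant law and is independent of the i.i.d. sequence $(\hX_k)$. Hence
\[
\xi_k=\log\hX_k+f(\sigma^{k-1}x),\qquad k\ge1,
\]
is stationary. By {\bf (G)}, its partial sums satisfy $\sup_n|S_n-\log\hw_n|<\infty$ almost surely. By \eqref{smb} and \eqref{lln}, $S_n/n\to h_X-h_\nu=0$. Lemma~\ref{kesten} now gives $\hP(\hw_n\to0)=0$, and Proposition~\ref{zero} gives $\E Z=0$.
\end{proof}

\section{Proof of Theorem~\ref{vector}}\label{secv}

By \eqref{bias} we may realise the size-biased weights as $\hX_k=\widehat V_{k,x_k}$, where the variables $\widehat V_{k,j}$ are independent of each other and of $x$, and $\widehat V_{k,j}$ has law $s\,\PP(V_j\in{\rm d}s)$. The sequence $(\xi_k)$ of the preceding proof is again stationary. Almost surely only letters of $J$ occur in $x$, and by the ergodic theorem $j$ has frequency $\nu([j])$. The strong law, applied to each letter, gives \eqref{lln} with limit $h_{V,\nu}$. So Lemma~\ref{kesten} shows, as before, that
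\begin{equation}\label{ell}
\ell:=\limsup_{n\to\infty}\log\hw_n>-\infty\qquad\hP\text{-almost surely}.
\end{equation}

In case (2) we have $\hw_n=c_{x_1}\cdots c_{x_n}\nu([x|_n])$, and Theorem~\ref{abstract}(i), which does not require {\bf (M)}, gives $\E Z=0$.

In case (3), given $\mathcal F_n$, the variable $Z_{n+1}$ is a linear combination, with coefficients $w_u$, of independent copies of the non-constant variable $b^{-1}\sum_jV_j$. The proof of Proposition~\ref{zero} applies with this variable in place of $X$, and \eqref{ell} gives $\E Z=0$.

In case (1) we use characteristic functions, as do \cite{BJ,Jin}. The variable $\log\widehat V_{1,j}$ is not constant, so its characteristic function $\psi$ satisfies $|\psi(t)|<1$ for all small $t\ne0$. Condition on a typical $x$, in which $j$ occurs infinitely often. For each $n$ we can write $\ell=\sum_{k\le n}\log\hX_k+\ell_n$, where $\ell_n$ is conditionally independent of $\hX_1,\dots,\hX_n$ and is finite exactly when $\ell$ is. Therefore
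\[
\big|\hE\big(e^{it\ell}\mathbf 1_{\{\ell\in\mathbb R\}}\mid x\big)\big|\le|\psi(t)|^{\#\{k\le n:\ x_k=j\}} .
\]
Letting $n\to\infty$ and then $t\to0$ shows that $\hP(\ell\in\mathbb R\mid x)=0$. By \eqref{ell}, $\ell=+\infty$ almost surely, and Theorem~\ref{abstract}(i) gives $\E Z=0$.\qed

\end{document}
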